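# Quantitative Proof of Exact QAOA Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Quantum Alternating Operator Ansatz (QAOA) is known to converge for irreducible, component-wise non-negative mixers, and even to reach an optimal solution at some finite but unspecified depth. We bound this depth. For every real objective function on $N$ bits, the QAOA with the transverse-field mixer prepares an optimal state exactly at depth $2^{O(N)}$, which is best possible up to the constant in the exponent. The bound extends to constrained problems and does not depend on the objective values or on the adiabatic gap. The proof also replaces non-negativity and irreducibility by a necessary and sufficient condition for convergence.

## I. Introduction

The *quantum approximate optimization algorithm* [1] and its extension to constrained problems, the *quantum alternating operator ansatz* (QAOA, [2]), are standard variational methods for *combinatorial optimization problems* (COPs). They alternate a *phase separator*, which encodes the objective function, with a *mixer*, which moves amplitude between feasible solutions. The number of alternations is the *depth*.

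Farhi et al. [1] argued that deep circuits approach an optimal solution because they can imitate the *quantum adiabatic algorithm* (QAA). Binkowski, Koßmann, Ziegler, and Schwonnek [3] proved this for constrained problems with any number of optima, assuming an irreducible and component-wise non-negative mixer. They gave no rate and saw little room for weaker assumptions. Tsvelikhovskiy [4] recently showed that the orbit of the initial state is closed. Combined with [3], this implies that an optimum is attained exactly at some finite depth.

Neither convergence theorem bounds the depth. The depth estimates in [4] are local or require full controllability on an invariant sector. Upper bounds are also known for special objectives, such as a single marked string [5] or tailored oracle problems [6]. For the Grover mixer, convergence at large depth [7] and lower bounds [8] are available. We know of no upper bound that covers all objective functions, even for the transverse-field mixer. Adiabatic running times cannot provide one: splitting two symmetric optima by $\delta$ changes an evolution of duration $T$ by at most $\delta T$.

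First, we prove approximate convergence at an explicit depth in Section III. The depth is polynomial in the number of feasible solutions, the inverse initial success probability, a condition number of the mixer, and the inverse error. This covers all simultaneous and sequential mixers of [3], and no sign condition is needed. We also identify the state that is prepared. For the transverse-field mixer, it is the uniform superposition of all optimal solutions.

Second, we remove the error for simultaneous mixers in Section IV. If the mixer has integer entries, the depth remains polynomial, uniformly over all real objective functions. This determines the worst-case depth of every graph mixer up to a polynomial. It also characterizes convergence for every mixer with a unique highest energy state, including cases in which the QAA fails.

## II. Preliminaries

### A. Combinatorial Optimization Problems

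We maximize a real function $f$ over a set $S\subseteq\{0,1\}^N$ of $d\geq2$ feasible strings. The corresponding computational basis states span the *solution space* $\mathcal S$, and the optimal ones span $\mathcal S_{\rm opt}$. Let $P$ be the projection onto $\mathcal S_{\rm opt}$. All Hamiltonians below preserve $\mathcal S$ and are identified with their restrictions to it.

As in [3], a *phase separator Hamiltonian* is a diagonal Hamiltonian $C$ whose highest eigenspace is $\mathcal S_{\rm opt}$. The usual choice has the values of $f$ on its diagonal. We use diagonality only in Lemma 7(iii). Everything that does not rely on that statement holds for an arbitrary Hermitian $C$, with $P$ its highest spectral projection.

### B. Quantum Alternating Operator Ansatz

Given Hamiltonians $B_i$ with sum $B$, the *simultaneous mixer* is $U_{\rm M}(\beta)=e^{-i\beta B}$ and the *sequential mixer* is $U_{\rm M}(\beta)=\prod_ie^{-i\beta B_i}$, in any fixed order. The trial states of depth $p$ are

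$$|\vec\beta,\vec\gamma\rangle=\Big(\prod_{j=1}^pU_{\rm M}(\beta_j)\,e^{-i\gamma_jC}\Big)|\iota\rangle,\qquad\vec\beta,\vec\gamma\in\mathbb R^p .$$

Since parameters may vanish, any product of at most $p$ gates is a circuit of depth $p$. We disregard global phases.

**Definition 1.** A Hamiltonian $B$ with eigenvalues $b_1\geq\dots\geq b_d$ is *admissible* iff $b_1>b_2$. The initial state $\iota$ is then its highest energy state, and we set

$$\kappa:=\frac{b_1-b_d}{b_1-b_2},\qquad\mu:=\langle\iota|P|\iota\rangle,\qquad K:=\frac{b_1-B}{b_1-b_d}.$$

Thus $0\leq K\leq1$, $K\iota=0$, and $K\geq1/\kappa$ on $\iota^\perp$. If $\mu>0$, we write $\zeta:=P\iota/\sqrt\mu\in\mathcal S_{\rm opt}$.

By the Perron–Frobenius theorem, every mixer in the sense of [3] is admissible and $\iota$ has strictly positive entries, so $\mu>0$. The transverse-field mixer $B=\sum_n\sigma_x^{(n)}$ has $d=2^N$, $\kappa=N$, and $\mu\geq2^{-N}$.

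Throughout, $\|\cdot\|$ is the vector or operator norm, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and constants in $O(\cdot)$ are absolute.

## III. Proof of Approximate Convergence

Let $B$ be admissible with $\mu>0$. The curve

$$\varphi(t):=\frac{e^{-tK}P\iota}{\|e^{-tK}P\iota\|},\qquad t\geq0,\tag{1}$$

starts at $\zeta$ and tends to $\iota$. We will follow it backwards. This requires motion in the direction $K\varphi$, whereas a mixer gate moves in the direction $\pm iK\varphi$. The task is to supply the missing factor $i$. Gluza et al. [9] achieve this for imaginary time evolution by using reflections about the initial state, which a general mixer does not provide.

Our guide is the classical fact that the orbit of a highest weight vector is a complex manifold [10], described by quadratic equations involving the Casimir operator [11]. We use neither theorem. Instead, we build an approximate Casimir operator from short circuits.

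Let $\mathcal G$ consist of the gates $e^{-i\beta K}$ with $|\beta|\leq1$ and $e^{-i\gamma C}$ with $\gamma\in\mathbb R$. Let $\mathcal W_r$ be the set of products of at most $r$ of them, and write $K_W:=WKW^\dagger$. The Hermitian operators on $\mathcal S$ form a real Hilbert space $\mathfrak h$ of dimension $d^2$, with $\langle X,Y\rangle=\operatorname{tr}XY$. A unitary $U$ acts orthogonally on it by $\operatorname{Ad}_UY=UYU^\dagger$. For an operator $A$ on $\mathfrak h$, put $A^U:=\operatorname{Ad}_UA\operatorname{Ad}_U^{-1}$.

The first lemma combines determinant maximization from optimal design [12] with a pigeonhole argument on determinants, similar to Kleiner's [13].

**Lemma 2.** Let $0<\theta\leq1$ and $n:=\lceil64d^4\theta^{-2}\ln(1+d/\theta)\rceil$. There is a positive definite operator $\Sigma$ on $\mathfrak h$, with quadratic form $q(Y):=\langle Y,\Sigma Y\rangle$, such that for all $Y\in\mathfrak h$ and $U\in\mathcal G$:

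- (a) $\langle K,Y\rangle^2\leq2q(Y)$;
- (b) $q(Y)\leq d^2\sup_{W\in\mathcal W_n}\langle K_W,Y\rangle^2+\theta\|Y\|_2^2$;
- (c) $\|\Sigma^U-\Sigma\|\leq\theta$.

*Proof.* Let $\mathcal A_r$ be the closed convex hull of the operators

$$A_W:=\theta\mathbb 1+d^2\langle K_W,\cdot\,\rangle K_W,\qquad W\in\mathcal W_r,$$

and let $\Phi(r)$ be the maximum of $\ln\det$ on this compact set. Every $A\in\mathcal A_r$ satisfies $A\geq\theta$ and $\operatorname{tr}A\leq d^2(\theta+d)$, because $\|K\|_2^2\leq d$. Hence $d^2\ln\theta\leq\Phi(r)\leq d^2\ln(\theta+d)$. It follows that some $r<n$ satisfies

$$\Phi(r+1)-\Phi(r)\leq\delta:=\theta^2/(64d^2).$$

Let $A$ be a maximizer in $\mathcal A_r$ and define

$$\Sigma:=(A^{-1}+d^{-1}\mathbb 1)^{-1}.$$

Then $\Sigma\leq A$, which gives (b).

The derivative of $\ln\det$ at $A$ towards $A_{\mathbb 1}\in\mathcal A_r$ is non-positive. This means $\operatorname{tr}(A^{-1}A_{\mathbb 1})\leq d^2$, so $\langle K,A^{-1}K\rangle\leq1$. Therefore $\langle K,\Sigma^{-1}K\rangle\leq2$, and (a) follows from the Cauchy–Schwarz inequality.

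For $U\in\mathcal G$, both $A$ and $A^U$ lie in $\mathcal A_{r+1}$. Let $e^{x_j}$ be the eigenvalues of $A^{-1/2}A^UA^{-1/2}$. Since $\sum_jx_j=0$,

$$\sum_j\ln\cosh\frac{x_j}2=\ln\det\frac{A+A^U}2-\ln\det A\leq\delta .$$

Thus $x_j^2/8\leq e^\delta-1\leq2\delta$, that is, $|x_j|\leq x:=\theta/(2d)$. This gives $e^{-x}A\leq A^U\leq e^xA$. Inverting, adding $d^{-1}\mathbb 1$, and inverting again yields $e^{-x}\Sigma\leq\Sigma^U\leq e^x\Sigma$. As $\|\Sigma\|\leq d$, we conclude that $\|\Sigma^U-\Sigma\|\leq(e^x-1)d\leq\theta$. ∎

With an orthonormal basis $\{E_j\}$ of $\mathfrak h$, define the approximate Casimir operator

$$\Omega:=\sum_{j,k}\Sigma_{jk}\,E_j\otimes E_k .$$

The *defect* of a vector $\varphi\in\mathcal S$ is

$$D(\varphi):=\sup\big\{|\langle\xi\otimes\xi|\Omega|\varphi\otimes\varphi\rangle|:\ \xi\perp\varphi,\ \|\xi\|\leq1\big\}.$$

It is homogeneous of degree two. We next show that it is small along the curve (1). Here we use that $\iota$ and $P$ both belong to extremal eigenvalues.

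**Lemma 3.** For all $t\geq0$, we have $D(\varphi(t))\leq(2\kappa+1+4t)\,\theta/\mu^2$.

*Proof.* For an operator $Z$ on $\mathcal S\otimes\mathcal S$, define the seminorm

$$\|Z\|_\otimes:=\sup_{\|\xi\|,\|\varphi\|\leq1}|\langle\xi\otimes\xi|Z|\varphi\otimes\varphi\rangle| .$$

It does not increase when $Z$ is multiplied on either side by $R\otimes R$ with $\|R\|\leq1$. Since $\sum_j|\langle\xi|E_j|\varphi\rangle|^2=\|\xi\|^2\|\varphi\|^2$, the linear map $\Sigma\mapsto\Omega$ is a contraction from $\|\cdot\|$ to $\|\cdot\|_\otimes$. It sends $\Sigma^U$ to $(U\otimes U)\Omega(U\otimes U)^\dagger$. By Lemma 2(c), we thus have $\|[\Omega,U\otimes U]\|_\otimes\leq\theta$ for $U\in\mathcal G$.

Shift $C$ so that its largest eigenvalue is zero. Then $P\otimes P$ projects onto the kernel of $C\otimes\mathbb 1+\mathbb 1\otimes C$, so it is the long-time average of $e^{-i\gamma C}\otimes e^{-i\gamma C}$. Hence

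$$\|[\Omega,P\otimes P]\|_\otimes\leq\theta.\tag{2}$$

For $U=e^{-i\beta K}$, we can write $\Sigma^U=e^{\beta\mathcal D}\Sigma$, where $\mathcal D$ generates isometries and has norm at most $2$. Taylor's formula gives $\|\Sigma^U-\Sigma-\beta\mathcal D\Sigma\|\leq\beta^2\|\mathcal D\Sigma\|$. Taking $\beta=1/2$ shows $\|\mathcal D\Sigma\|\leq4\theta$. With $K_2:=K\otimes\mathbb 1+\mathbb 1\otimes K$, it follows that

$$\|[K_2,\Omega]\|_\otimes\leq4\theta,\qquad\|[\Omega,e^{-tK_2}]\|_\otimes\leq4t\theta.\tag{3}$$

The second bound uses $[\Omega,e^{-tK_2}]=\int_0^te^{-sK_2}[K_2,\Omega]e^{-(t-s)K_2}\,ds$.

For $\xi\perp\iota$, the vector $\xi_s:=e^{-sK}\xi$ has norm at most $e^{-s/\kappa}\|\xi\|$. Since $K\iota=0$,

$$\langle\xi\otimes\xi|\Omega|\iota\otimes\iota\rangle=\int_0^\infty\langle\xi_s\otimes\xi_s|[K_2,\Omega]|\iota\otimes\iota\rangle\,ds .$$

Therefore $D(\iota)\leq2\kappa\theta$.

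Finally, let $R$ be a Hermitian contraction and $\|\varphi\|\leq1$. If $\xi\perp R\varphi$, then $R\xi\perp\varphi$. Consequently,

$$D(R\varphi)\leq D(\varphi)+\|[\Omega,R\otimes R]\|_\otimes .$$

Applying this with $R=P$ and then $R=e^{-tK}$, we obtain $D(e^{-tK}P\iota)\leq(2\kappa+1+4t)\theta$ from (2) and (3). The claim follows because $\|e^{-tK}P\iota\|\geq\langle\iota|e^{-tK}P|\iota\rangle=\mu$. ∎

A small defect supplies the missing factor $i$, in the following sense.

**Lemma 4.** For every unit vector $\varphi$ and every $\xi\perp\varphi$,

$$|\operatorname{Re}\langle\xi|K|\varphi\rangle|\leq\sqrt2\,d\sup_{W\in\mathcal W_n}|\operatorname{Im}\langle\xi|K_W|\varphi\rangle|+\sqrt{2\theta+2D(\varphi)}\;\|\xi\| .$$

*Proof.* Write $|\varphi\rangle\langle\xi|=Y_1+iY_2$ with $Y_1,Y_2\in\mathfrak h$. Then $\|Y_2\|_2\leq\|\xi\|$, and $\langle\xi|X|\varphi\rangle=\langle X,Y_1\rangle+i\langle X,Y_2\rangle$ for $X\in\mathfrak h$. In particular,

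$$q(Y_1)-q(Y_2)=\operatorname{Re}\langle\xi\otimes\xi|\Omega|\varphi\otimes\varphi\rangle\leq D(\varphi)\|\xi\|^2 .$$

Apply Lemma 2(a) to $Y_1$ and Lemma 2(b) to $Y_2$, and take square roots. ∎

**Theorem 5 (Approximate convergence of QAOA).** Let $B$ be admissible, $\mu>0$, and $0<\varepsilon\leq1$. With the simultaneous mixer, there is a trial state of depth

$$p=O\!\left(\frac{d^6\kappa^8}{\mu^4\varepsilon^6}\,\ln^9\frac{d\kappa}{\mu\varepsilon}\right)\tag{4}$$

within distance $\varepsilon$ of $\zeta\in\mathcal S_{\rm opt}$, up to a phase. With a sequential mixer, depth $O(p^2\lambda^2/\varepsilon)$ suffices, where $p$ is the bound (4) and $\lambda:=\sum_i\|B_i\|/(b_1-b_d)$.

*Proof.* Set

$$T:=\kappa\ln\frac3{\varepsilon\sqrt\mu},\qquad\theta:=\frac{\varepsilon^2\mu^2}{144\,T^3},\qquad m:=\Big\lceil\frac{72\,d^2T^2}{\varepsilon^2}\Big\rceil,\qquad h:=\frac Tm,$$

and take $n$ from Lemma 2. Since $T\geq\kappa\geq1$, Lemma 3 gives

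$$\sqrt{2\theta+2D(\varphi(t))}\leq\frac{4\sqrt{T\theta}}\mu=\frac\varepsilon{3T}=:\eta,\qquad0\leq t\leq T.\tag{5}$$

*Simultaneous mixer.* Put $\varphi_k:=\varphi(T-kh)$, so that $\varphi_m=\zeta$. Starting from $\chi_0=\iota$, we construct states $\chi_k$ by a greedy choice in the spirit of [14]. Let $e_k$ be the distance from $\chi_k$ to $\varphi_k$, minimized over phases. The vector $e^{-TK}P\iota$ has component $\mu$ along $\iota$ and an orthogonal part of norm at most $e^{-T/\kappa}\sqrt\mu$. Hence $e_0\leq\varepsilon/3$.

Given $\chi_k$, choose its phase so that $\chi_k=F\varphi_k+\xi$ with $F\geq0$ and $\xi\perp\varphi_k$. Then $e_k^2=2-2F$ and $\|\xi\|\leq e_k$. Choose $W\in\mathcal W_n$ attaining at least $1/\sqrt2$ times the supremum in Lemma 4. By (5), one of the two values $c=\pm2dh$ satisfies

$$h\operatorname{Re}\langle\xi|K|\varphi_k\rangle-c\operatorname{Im}\langle\xi|K_W|\varphi_k\rangle\geq-h\eta e_k.\tag{6}$$

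Define $\chi_{k+1}:=e^{-icK_W}\chi_k=We^{-icK}W^\dagger\chi_k$. Since $|c|\leq1$, this uses at most $2n+1$ gates from $\mathcal G$.

Differentiating (1) gives

$$\varphi'=-(K-\langle K\rangle)\varphi,\qquad\varphi''=\big((K-\langle K\rangle)^2-2\operatorname{Var}K\big)\varphi,$$

where mean and variance refer to $\varphi$. Thus $\|\varphi'\|\leq1/2$ and $\|\varphi''\|\leq1$. It follows that

$$e^{icK_W}\varphi_{k+1}=\varphi_k+h(K-\langle K\rangle)\varphi_k+icK_W\varphi_k+\varrho,$$

with $\|\varrho\|\leq(h^2+|c|h+c^2)/2\leq c^2$. Taking the inner product with $\chi_k$ and using (6), we find

$$\operatorname{Re}\langle\chi_{k+1}|\varphi_{k+1}\rangle\geq F-h\eta e_k-c^2 .$$

Therefore $e_{k+1}^2\leq(e_k+h\eta)^2+2c^2$, and induction gives $e_k\leq e_0+kh\eta+\sqrt{2k}\,|c|$. At $k=m$, each of the three terms is at most $\varepsilon/3$. The number of gates is at most $m(2n+1)$, which obeys (4).

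*Sequential mixer.* Take the circuit above for accuracy $\varepsilon/2$. Its mixer gates are of the form $e^{-i\beta B}$ with $|\beta|\leq1/(b_1-b_d)$. By the first-order Lie product estimate, $\|U_{\rm M}(\beta/j)^j-e^{-i\beta B}\|\leq\lambda^2/j$. Replacing every mixer gate in this way, with $j=O(p\lambda^2/\varepsilon)$, adds an error of at most $\varepsilon/2$. ∎

The phase separator enters (4) only through $\mu$. For the transverse-field mixer and fixed $\varepsilon$, depth $O(N^{17}2^{10N})$ therefore suffices for every objective function.

## IV. Proof of Exact Convergence

We now remove the remaining error for the simultaneous mixer. Once the state is close to $\zeta$, a gapped path of Hamiltonians leads from it into $\mathcal S_{\rm opt}$. We show that the transport along this path is itself a circuit of bounded depth.

Shifting and rescaling $B$ changes neither $\kappa$ nor the reachable states. We therefore normalize $\operatorname{tr}B=0$ and $\|B\|=1$, so that $b_1-b_d\geq1$. A *circuit* $W$ is now any product of gates $e^{-i\beta B}$ and $e^{-i\gamma C}$, and $|W|$ is the least number of factors needed.

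**Definition 6.** Let $\mathfrak a$ be the real span of the operators $X_W:=WBW^\dagger$. For $\ell\geq1$, the *cost norm* of $Y\in\mathfrak a$ is

$$\nu_\ell(Y):=\inf\Big\{\sum_j|c_j|\,e^{|W_j|/\ell}:\ Y=\sum_jc_jX_{W_j}\Big\},$$

where the sums are finite and real. Further, let $M:=\max\{\nu_2(Y):Y\in\mathfrak a,\ \|Y\|\leq1\}$.

Each $\nu_\ell$ dominates the operator norm and is thus a norm on the finite-dimensional space $\mathfrak a$. In particular, $1\leq M<\infty$. The cost norms decrease with $\ell$, and $\nu_\ell(WYW^\dagger)\leq e^{|W|/\ell}\nu_\ell(Y)$. The number $M$ can be very large, but only its logarithm will enter the depth.

**Lemma 7.**

- (i) If $X,Y\in\mathfrak a$, then $i[X,Y]\in\mathfrak a$ and $\nu_{2\ell}(i[X,Y])\leq4\,\nu_\ell(X)\,\nu_{2\ell}(Y)$.
- (ii) For $\ell\geq2$, every $Y\in\mathfrak a$ is a sum of at most $d^2$ terms $c_jX_{W_j}$ with $|W_j|\leq\ell\ln(2M)$ and $\sum_j|c_j|e^{|W_j|/\ell}\leq2\nu_\ell(Y)$.
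- (iii) Suppose that $C$ is diagonal and that $B$, before normalization, has entries in $\mathbb Z+i\mathbb Z$ of modulus at most $\Lambda$. Then $\ln M=O(d^4\ln(d\Lambda))$.

*Proof.* (i) The Fourier series of the triangle wave gives Riesz's interpolation formula

$$\omega=\frac{16}{\pi^2}\sum_{k=1,3,5,\dots}\frac{(-1)^{(k-1)/2}}{k^2}\sin\frac{k\pi\omega}4,\qquad|\omega|\leq2 .$$

So $i\omega=\sum_ka_ke^{it_k\omega}$ on $[-2,2]$, with real $a_k,t_k$ and $\sum_k|a_k|=2$. All eigenvalue differences of $X_W$ lie in this interval. Hence

$$i[X_W,X_V]=\sum_ka_k\,e^{it_kX_W}X_Ve^{-it_kX_W}.$$

Each $e^{it_kX_W}$ is a circuit with at most $2|W|+1$ gates. The right-hand side thus has $\nu_{2\ell}$-norm at most $2e^{1/2}e^{|W|/\ell}e^{|V|/(2\ell)}$. Bilinearity gives the claim.

(ii) Let $g$ be a linear functional on $\mathfrak a$ of norm one with respect to $\|\cdot\|$. Its norm with respect to $\nu_\ell$ equals $\sup_We^{-|W|/\ell}|g(X_W)|$ and is at least $1/M$. Circuits with $|W|>\ell\ln(2M)$ contribute at most $1/(2M)$, so they can be omitted from the supremum. By duality, the unit ball of $\nu_\ell$ is the closed convex hull of the operators $\pm e^{-|W|/\ell}X_W$ with $|W|\leq\ell\ln(2M)$.

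For $Y\neq0$, the point $Y/(2\nu_\ell(Y))$ is interior to this ball and hence lies in the convex hull itself. Since $\dim\mathfrak a<d^2$, Carathéodory's theorem gives the claim.

(iii) Let $B_0$ be the mixer before normalization and $J:=dB_0-(\operatorname{tr}B_0)\mathbb 1$. Then $J=\|J\|B$ with $1\leq\|J\|\leq2d^2\Lambda$. Let $J_\omega$ retain those entries $J_{xy}$ for which $C_{xx}-C_{yy}=\omega$. The Hermitian matrices

$$J_\omega+J_\omega^\dagger,\qquad i(J_\omega-J_\omega^\dagger)\tag{7}$$

have entries in $\mathbb Z+i\mathbb Z$, whatever the entries of $C$ are. They are the long-time averages of $e^{-i\gamma C}Je^{i\gamma C}$ weighted by $2\cos\omega\gamma$ and $2\sin\omega\gamma$. Thus they lie in $\mathfrak a$ and have $\nu_1$-norm at most $2e\|J\|$.

The span of (7) contains $B$ and is invariant under conjugation by $e^{-i\gamma C}$. The Lie algebra that it generates under $i[\cdot,\cdot]$ is therefore invariant under all circuits, and so equals $\mathfrak a$. Hence $\mathfrak a$ has a basis $Z_1,\dots,Z_a$, with $a<d^2$, of nested commutators of at most $d^2$ matrices (7). By (i),

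$$\nu_2(Z_j)\leq R:=(22\|J\|)^{d^2},\qquad\|Z_j\|_2\leq\sqrt d\,R .$$

The Gram determinant of this basis is a positive integer. Each $Z_j$ consequently has Hilbert–Schmidt distance at least $(\sqrt dR)^{1-a}$ from the span of the others. The coordinates of any $Y$ with $\|Y\|\leq1$ are then at most $\sqrt d\,(\sqrt dR)^{a-1}$ in modulus. This gives $M\leq a(\sqrt dR)^a$. ∎

Let $\mathcal U(\ell,\delta)$ be the set of all $U(1)$, where $U'=-iY(t)U$, $U(0)=\mathbb 1$, and $Y:[0,1]\to\mathfrak a$ is piecewise continuous with $\int_0^1\nu_\ell(Y)\,dt\leq\delta$. The next lemma turns such evolutions into circuits without error. It corrects errors repeatedly, as in the Solovay–Kitaev algorithm [15], and finishes in Wei–Norman coordinates [16].

**Lemma 8.** For $\ell\geq2$, every $U\in\mathcal U(\ell,\delta)$ is a circuit with

$$|U|=O\big((1+\delta)\,d^2\ell\ln^2(dM)\big).$$

*Proof.* By cutting the evolution into $\lceil80\delta\rceil$ pieces, we may assume $\delta\leq1/80$.

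*Squaring the error.* Write $\int_0^1Y\,dt=\sum_jc_jX_{W_j}$ as in Lemma 7(ii). Then $V:=\prod_je^{-ic_jX_{W_j}}$ is a circuit with $O(d^2\ell\ln(2M))$ gates. Concatenating the two evolutions shows that $V^\dagger U$ has a generator $\tilde Y$ on $[0,1]$ with

$$\int_0^1\tilde Y\,dt=0,\qquad\int_0^1\nu_\ell(\tilde Y)\,dt\leq3\delta .$$

For $s\in[0,1]$, let $Z_s(t',t)$ be the propagator of $s\tilde Y$ from $t$ to $t'$. The curve $s\mapsto Z_s(1,0)$ joins $\mathbb 1$ to $V^\dagger U$. By Duhamel's formula and $\int\tilde Y=0$, its generator is

$$G(s)=\int_0^1\Big(Z_s(1,t)\tilde Y(t)Z_s(1,t)^\dagger-\tilde Y(t)\Big)\,dt .$$

Lemma 7(i) and Grönwall's inequality bound the $\nu_{2\ell}$-norm of the integrand by $(e^{12\delta}-1)\,\nu_{2\ell}(\tilde Y(t))$. Hence $\nu_{2\ell}(G(s))\leq3\delta(e^{12\delta}-1)\leq40\delta^2$, that is,

$$V^\dagger U\in\mathcal U(2\ell,40\delta^2).$$

After $k$ repetitions, we have used $O(2^kd^2\ell\ln(2M))$ gates, and the remaining factor lies in $\mathcal U(2^k\ell,2^{-2^k})$. Put $M':=4d^2M$ and stop as soon as $2^{-2^k}<1/(8M'^2)$. At that point $2^k=O(\ln(dM))$.

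*Removing the remainder.* By Lemma 7(ii), the $X_W$ with $|W|\leq2\ln(2M)$ span $\mathfrak a$. Choose among them a basis $X_1,\dots,X_a$ whose determinant has at least half the supremal modulus. By Cramer's rule, each of these $X_W$ then has coordinates of modulus at most $2$. Lemma 7(ii) with $\ell=2$ now gives

$$\|y\|_1\leq M'\Big\|\sum_jy_jX_j\Big\|,\qquad y\in\mathbb R^a .$$

Along a curve $c(t)\in\mathbb R^a$, the product $Q(c):=\prod_je^{-ic_jX_j}$ has generator $\sum_j\dot c_j\tilde X_j(c)$. Here $\tilde X_j(c)\in\mathfrak a$ is $X_j$ conjugated by the preceding factors, so $\|\tilde X_j(c)-X_j\|\leq2\|c\|_1$. For $\|c\|_1\leq1/(4M')$, the $\tilde X_j(c)$ therefore still form a basis, and $\|y\|_1\leq2M'\|\sum_jy_j\tilde X_j(c)\|$.

Let $Y$ now denote the generator of the remaining factor. The differential equation $\sum_j\dot c_j\tilde X_j(c)=Y(t)$ with $c(0)=0$ has $\|\dot c\|_1\leq2M'\|Y(t)\|$ in this region. Since $\int\|Y\|<1/(8M'^2)$, its solution stays in the region up to $t=1$. The remaining factor thus equals $Q(c(1))$, a circuit with $O(d^2\ln(2M))$ gates. ∎

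**Theorem 9 (Exact convergence of QAOA).** Let $B$ be admissible and $\mu>0$. With the simultaneous mixer, there is a trial state in $\mathcal S_{\rm opt}$ of depth

$$p=O\!\left(\frac{d^{10}\kappa^{13}}{\mu^4}\,\ln^9\Big(\frac{d\kappa}\mu\Big)\ln^6(dM)\right).\tag{8}$$

Under the assumptions of Lemma 7(iii), the depth is therefore bounded by one fixed polynomial in $d$, $\kappa$, $1/\mu$, and $\ln\Lambda$, for all phase separator Hamiltonians.

*Proof.* By Theorem 5 with $\varepsilon^2=1/(4\kappa)$, there is a circuit $W$ such that $\chi:=W\iota$ satisfies $|\langle\zeta|\chi\rangle|^2\geq1-1/(4\kappa)$ and

$$\ell:=|W|+2=O\big(d^6\kappa^{11}\mu^{-4}\ln^9(d\kappa/\mu)\big).$$

*A gapped path.* Let $H_0:=X_W$, let $H_1$ be the long-time average of $e^{-i\gamma C}H_0e^{i\gamma C}$, and put $H_s:=(1-s)H_0+sH_1$. Then $\nu_\ell(H_s)\leq e$ for $0\leq s\leq1$.

The operator $\tilde K_s:=(b_1-H_s)/(b_1-b_d)$ is an average of conjugates of $K$. Their kernels are spanned by the vectors $e^{-i\gamma C}\chi$, whose overlaps with $\zeta$ all have the same modulus. Hence

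$$\langle\zeta|\tilde K_s|\zeta\rangle\leq\frac1{4\kappa},\qquad\langle\xi|\tilde K_s|\xi\rangle\geq\frac3{4\kappa}\quad\text{for unit }\xi\perp\zeta .$$

By the min-max principle, the largest eigenvalue of $H_s$ is simple, with gap at least $\Delta:=1/(2\kappa)$. Its eigenvector $\psi_s$ is not orthogonal to $\zeta$. We have $\psi_0=\chi$. Since $H_1$ commutes with $C$, the vector $\psi_1$ is an eigenvector of $C$. As it overlaps $\zeta$, it lies in $\mathcal S_{\rm opt}$.

*Exact transport.* We use quasi-adiabatic continuation [17]. Let $k:=\lceil\log_2M\rceil+2$, and let $u(t)$ be the probability density proportional to $(\sin x/x)^{2k}$, where $x=\Delta t/(2k)$. It is even, and its Fourier transform vanishes for $|\omega|\geq\Delta$. With $\dot H:=H_1-H_0$, define

$$Y(s):=-\int_{\mathbb R}u(t)\int_0^te^{it'H_s}\dot He^{-it'H_s}\,dt'\,dt\in\mathfrak a.\tag{9}$$

Then $\langle\psi_s|Y(s)|\psi_s\rangle=0$. If $\xi$ is an eigenvector of $H_s$ lying $\omega\geq\Delta$ below the largest eigenvalue, then

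$$-i\langle\xi|Y(s)|\psi_s\rangle=\langle\xi|\dot H|\psi_s\rangle/\omega .$$

By first-order perturbation theory, this means $\partial_s\psi_s=-iY(s)\psi_s$ for a suitable choice of phases. The evolution $U$ generated by $Y$ thus maps $\chi$ to $\psi_1$.

*Counting gates.* Put $\tau:=4k/\Delta=O(\kappa\ln(dM))$. Since $\int(\sin x/x)^{2k}dx\geq k^{-1/2}$,

$$\int_{|t|>\tau}u(t)\,|t|\,dt\leq\frac{4k^{3/2}}\Delta\int_2^\infty x^{1-2k}\,dx=O\Big(\frac1{\Delta M}\Big).$$

The part of (9) with $|t|>\tau$ therefore has $\nu_2$-norm $O(1/\Delta)$.

For $|t'|\leq\tau$, we have $e^{it'H_s}\in\mathcal U(\ell,e\tau)$. By Lemma 8, it is a circuit with at most $\ell'=O(\tau d^2\ell\ln^2(dM))$ gates, where we take $\ell'\geq\ell$. The inner integrand of (9) then has $\nu_{\ell'}$-norm at most $2e^2$.

Together, these bounds give $\nu_{\ell'}(Y(s))=O(\tau)$. A second application of Lemma 8 shows that $U$ is a circuit with $O(\tau^2d^4\ell\ln^4(dM))$ gates. Hence $UW\iota\in\mathcal S_{\rm opt}$ is a trial state of depth (8). ∎

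The hypothesis $\mu>0$ can be weakened to one that is also necessary.

**Corollary 10.** Let $B$ be admissible, and let $\mathcal V$ be the smallest subspace that contains $\iota$ and is invariant under $B$ and $C$. With the simultaneous mixer, either $P\mathcal V=\{0\}$ and every trial state is orthogonal to $\mathcal S_{\rm opt}$, or $P\mathcal V\neq\{0\}$ and some trial state lies in $\mathcal S_{\rm opt}$.

*Proof.* The trial states span $\mathcal V$, which settles the first case. In the second case, $PW\iota\neq0$ for some circuit $W$. Apply Theorem 9 with $W^\dagger CW$ in place of $C$. Its gates $W^\dagger e^{-i\gamma C}W$ are circuits for the original pair. We obtain a circuit $V$ with $V\iota\in W^\dagger\mathcal S_{\rm opt}$, and so $WV\iota\in\mathcal S_{\rm opt}$. ∎

For graph mixers, a single number controls the worst-case depth.

**Corollary 11.** Let $B$ be the adjacency matrix of a connected graph on $S$, and let $\mu_0:=\min_{z\in S}|\langle z|\iota\rangle|^2$. Let $p^*$ be the least depth at which, for every objective function and every phase separator Hamiltonian, some trial state lies in $\mathcal S_{\rm opt}$. Then

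$$\tfrac12\big(\mu_0^{-1/2}-1\big)\leq p^*\leq\mu_0^{-O(1)}.$$

In particular, $p^*=d^{\Theta(1)}$ for regular graphs, and $p^*=2^{\Theta(N)}$ for the transverse-field mixer.

*Proof.* We have $\mu\geq\mu_0$ and $2\leq d\leq1/\mu_0$. Write a real unit eigenvector for $b_2$ as $(\iota_xg_x)_{x\in S}$. Under the weights $\iota_x^2$, the function $g$ has mean zero and variance one, so two of its values differ by at least one. The Cauchy–Schwarz inequality along a path between them gives

$$b_1-b_2=\sum_{\text{edges }\{x,y\}}\iota_x\iota_y(g_x-g_y)^2\geq\mu_0/d .$$

Thus $\kappa\leq2d^2/\mu_0$, and Theorem 9 gives the upper bound.

The lower bound is the standard hybrid argument [18]. Take $C=|z\rangle\langle z|$ with $z$ attaining $\mu_0$. Mixer gates fix $\iota$ up to a phase, and each phase separator moves it by at most $2\sqrt{\mu_0}$. Hence $|\langle z|\vec\beta,\vec\gamma\rangle|\leq(2p+1)\sqrt{\mu_0}$. ∎

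Two examples with $d=3$ and $C=\operatorname{diag}(1,0,-1)$ illustrate the hypotheses.

*The QAOA can succeed where the QAA fails.* Let $v=(1,1,1)$ and $B=-C-|v\rangle\langle v|$. The linear interpolation is

$$H(t)=(2t-1)C-(1-t)|v\rangle\langle v| .$$

No eigenvector of $C$ is orthogonal to $v$. Therefore $H(t)$ has simple spectrum for $t\neq1/2$, and $\iota$ has no vanishing entry. So Theorem 9 applies. At $t=1/2$, however, the two upper eigenvalues cross with opposite slopes, because the compression of $C$ to $v^\perp$ is traceless and non-zero. In the slow limit, the evolution follows the analytic eigenprojection through this crossing [19]. The QAA thus converges to the second-best solution.

*The initial state must be extremal.* Let $B$ be the adjacency matrix of the three-vertex path, so that all circuits are spin-1 rotations. The state $(1,0,-1)/\sqrt2$ is a non-degenerate eigenvector of $B$ and overlaps the optimum. Its spin expectation vector vanishes and remains zero under rotations. Starting from it, the best and the worst solution always have equal probability, so the success probability never exceeds $1/2$.

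## V. Conclusion and Outlook

We have turned the convergence theorem of [3] and its finite-depth refinement [4] into depth bounds that hold for every objective function. For graph mixers, these bounds are tight up to a polynomial. The properties of a mixer that matter are a unique highest energy state and a non-zero overlap of that state, or of some trial state, with the optimal solutions. Irreducibility and non-negativity are one way of ensuring both.

The theorems assert the existence of parameters. These parameters depend on the instance, and we give no efficient method for finding them. The angles $\gamma_j$ are unrestricted, which is what allows independence from the spacing of the objective values. For integer-valued objectives, they can be taken in $[0,2\pi)$. For sequential mixers, we have proved only the approximate statement.

We have not optimized the exponents. For the transverse-field mixer, and up to factors polynomial in $N$, the proofs give depth $2^{10N}$ for fixed error and $2^{38N}$ for exact preparation, against a lower bound of order $2^{N/2}$. It remains open whether depth $2^{N/2+o(N)}$, known for a single marked string [5], gives constant success probability for every objective function.

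## References

1. E. Farhi, J. Goldstone, and S. Gutmann, *A quantum approximate optimization algorithm*, arXiv:1411.4028.
2. S. Hadfield et al., *From the quantum approximate optimization algorithm to a quantum alternating operator ansatz*, Algorithms **12**, 34 (2019).
3. L. Binkowski, G. Koßmann, T. Ziegler, and R. Schwonnek, *Elementary proof of QAOA convergence*, arXiv:2302.04968.
4. B. Tsvelikhovskiy, *Circuit synthesis for variational quantum algorithms: The depth of algebra and geometry*, arXiv:2610.22689.
5. Z. Jiang, E. G. Rieffel, and Z. Wang, Phys. Rev. A **95**, 062317 (2017).
6. D. Herman et al., *The power of depth in QAOA*, arXiv:2612.17208.
7. B. Tsvelikhovskiy, M. Nuyten, and B. N. Bakalov, *Provable avoidance of barren plateaus for the Quantum Approximate Optimization Algorithm with Grover mixers*, arXiv:2509.10424.
8. B. N. Bakalov and D. Grantcharov, *Depth analysis of the Quantum Approximate Optimization Algorithm with a Grover mixer*, arXiv:2609.17835.
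9. M. Gluza et al., *Double-bracket quantum algorithms for quantum imaginary-time evolution*, arXiv:2412.04554.
10. B. Kostant and S. Sternberg, *Symplectic projective orbits*, in New Directions in Applied Mathematics (Springer, 1982).
11. W. Lichtenstein, Proc. Amer. Math. Soc. **84**, 605 (1982).
12. J. Kiefer and J. Wolfowitz, Canad. J. Math. **12**, 363 (1960).
13. B. Kleiner, J. Amer. Math. Soc. **23**, 815 (2010).
14. L. K. Jones, Ann. Statist. **20**, 608 (1992).
15. C. M. Dawson and M. A. Nielsen, Quantum Inf. Comput. **6**, 81 (2006).
16. J. Wei and E. Norman, J. Math. Phys. **4**, 575 (1963).
17. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).
18. C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).
19. S. Teufel, *A note on the adiabatic theorem without gap condition*, Lett. Math. Phys. **58**, 261 (2001).
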